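\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nn}[1]{[\![#1]\!]}

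\title{On stationary solutions of the randomly forced Euler equations with prescribed anomalous dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional incompressible Euler equations driven by a given force that is white in time. We construct statistically stationary weak solutions that satisfy the local energy inequality on the whole time axis. The spatial distribution of their dissipation can be prescribed as an arbitrary stationary process of probability measures with ergodic time-one shift. In particular, there are stationary homogeneous solutions that obey the four-fifths law and whose dissipation is, at almost every time, a positive multiple of a Gaussian multiplicative chaos, as in the lognormal model of intermittency. The proof combines adapted convex integration with a procedure that continues a subsolution past a stopping time at polynomial cost.
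\end{abstract}

\section{Introduction}

A turbulent fluid stirred at large scales reaches a statistically stationary state whose rate of energy dissipation does not vanish with the viscosity. Onsager \cite{On} proposed to describe such a state by weak solutions of the Euler equations, and Duchon and Robert \cite{DR} identified the dissipation of a weak solution with the defect in its local energy balance. This defect is expected to be a non-negative and highly intermittent measure. In the lognormal model of Kolmogorov \cite{K62} and Obukhov, made precise by Mandelbrot and Kahane \cite{Ka}, it is a \emph{Gaussian multiplicative chaos}, carried by a set of fractional dimension, see \cite{RV}. Convex integration, introduced in fluid mechanics by De Lellis and Sz\'ekelyhidi \cite{DS1}, produces deterministic solutions with non-negative defect, see Isett \cite{Is}, De Lellis and Kwon \cite{DK}, and Giri, Kwon and Novack \cite{GKN}. In these three works the defect is a continuous function. The results of De Rosa and Isett \cite{DI} and of De Rosa, Drivas and Inversi \cite{DDI} on lower-dimensional defects go the other way: they limit the regularity of a solution that has one.

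The standard model of stirring is a force that is white in time, because it fixes the mean energy input in advance. We therefore consider
\begin{equation}\label{euler}
\dd u+\Div(u\otimes u)\,\dd t+\nabla P\,\dd t=\dd W,\qquad \Div u=0
\end{equation}
on the torus $\T=(\R/\mathbb Z)^3$, where $W=\sum_i\sigma_i\beta_i$ is a Wiener process. The dissipation $D$ is defined by the balance
\begin{equation}\label{balance}
\dd\frac{|u|^2}2+\Div\Big[\Big(\frac{|u|^2}2+P\Big)u\Big]\dd t=u\cdot\dd W+\frac12\sum_i|\sigma_i|^2\,\dd t-D,
\end{equation}
and the \emph{local energy inequality} is the condition $D\ge0$. Two questions are basic to Onsager's picture. Does \eqref{euler} have a stationary solution satisfying this inequality? If so, can its dissipation be intermittent in the way the phenomenology postulates?

So far, stationarity and the energy inequality have been reached separately. Breit, Feireisl and Hofmanov\'a \cite{BFH} showed, for the compressible system, that convex integration can be carried out in an adapted way up to a stopping time. Building on this, Hofmanov\'a, Zhu and Zhu \cite{HZZ1} obtained weak solutions of \eqref{euler} with a total energy inequality, again up to a stopping time, after which they are only measure-valued. The H\"older continuous solutions of L\"u, L\"u and Zhu \cite{LLZ} are global, but are shown to dissipate energy up to a stopping time. The closest work we know of is by Pappalettera and Triggiano \cite{PT}, who reach the local energy inequality for \eqref{euler} up to a stopping time, and obtain stationary dissipative solutions for random forces that are continuous in time. See also Chen and Zhong \cite{CZ}, where dissipative solutions are constructed together with the driving process. Gess and Lasarzik \cite{GL} obtain probabilistically strong solutions with an energy inequality for general data, in a measure-valued sense. Finally, stationary weak solutions of \eqref{euler} were constructed by Hofmanov\'a, Zhu and Zhu \cite{HZZ2} and by L\"u and Zhu \cite{LZ}, with no control of the sign of $D$.

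\bigskip

In this paper we answer both questions affirmatively. For every non-zero noise with values in $H^3$ and every stationary process $M_t$ of probability measures on $\T$ with ergodic time-one shift, we find a stationary solution with
\[
D=\Lambda(t)\,M_t(\dd x)\,\dd t,\qquad\Lambda>0 .
\]
The scalar factor $\Lambda$ cannot be constant, but it can be made arbitrarily close to the mean energy input. Thus the equations, stationarity and the local energy inequality together put no restriction on the spatial statistics of the dissipation.

Our starting point is the key idea of \cite{BFH}. The noise is removed by a change of variables, and the subsolution is stopped when a H\"older norm reaches a level $A$. It can then be frozen at the \emph{initial} time of each cell of a \emph{deterministic} grid, and a measurable selection of oscillations gives an adapted perturbation. On the whole time axis, however, the level $A$ is exceeded infinitely often. At those times the oscillations cannot be withdrawn instantly, and the errors they cause cannot be absorbed by adding energy, since $D\ge0$.

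The main new step deals with these times. We show that any strict subsolution can be continued from a stopping time and steered to an explicit reference state, with positive dissipation and at a cost \emph{polynomial} in $A$. The probability of being stopped decays faster than every power of $A$, so the expected cost is negligible. The construction thus yields solutions that begin and end in the reference state, and these can be joined into a stationary one.

Several other ingredients are borrowed. The oscillations are the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DaSz}. Their third moments are used to cancel an energy flux as in \cite{Is,DK,GKN}, and the flux is an unknown of the linear system as in Gebhard and Kolumb\'an \cite{GK}. Mollification and convex combination as sources of subsolutions appear in Sz\'ekelyhidi and Wiedemann \cite{SW} and in Chen, Vasseur and Yu \cite{CVY}. The final concatenation is a form of coupling from the past.

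We stress what is not proved. Our solutions lie in Lebesgue spaces, and we obtain no H\"older or Besov regularity. The intermittent statistics are those of the dissipation; among the structure functions of the velocity we determine only the signed one of third order. Nor do we claim that the solutions are limits of Navier--Stokes flows.

Section \ref{S2} contains the definitions and the main results. In Section \ref{S3} we pass to a linear system with random coefficients. Section \ref{S4} gives the continuation past a stopping time, and Section \ref{S5} the adapted oscillatory lemma. The proof is concluded in Section \ref{S6}.

\section{Setting and main results}\label{S2}

Let $(\Omega,\FF,(\FF_t)_{t\in\R},\Prob)$ be a probability space with a complete right-continuous filtration. Let $W=\sum_i\sigma_i\beta_i$, where the $\beta_i$ are independent two-sided $(\FF_t)$-Wiener processes and the $\sigma_i$ are solenoidal fields of zero mean with
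\[
0<\sum_i\|\sigma_i\|_{H^3}^2<\infty .
\]
The mean energy input is $\ep=\frac12\sum_i\|\sigma_i\|_{L^2}^2$. Let $(M_t)_{t\in\R}$ be a progressively measurable process with values in the probability measures on $\T$. We assume that there is a measurable group $(\Theta_s)_{s\in\R}$ of measure-preserving maps of $\Omega$ such that
\begin{equation}\label{shift}
\Theta_s^{-1}\FF_t=\FF_{t+s},\quad W(t)\circ\Theta_s=W(t+s)-W(s),\quad M_t\circ\Theta_s=M_{t+s},\quad\Theta_1\text{ is ergodic}.
\end{equation}
For instance, $M$ may be constant, or independent of $W$, stationary and mixing. We put
\[
G_t=\nabla\Delta^{-1}(M_t-1).
\]

\begin{Definition}\label{Dsol}
A \emph{weak solution} of \eqref{euler} is an adapted solenoidal field $u$ such that, almost surely,
\begin{enumerate}[i)]
\item $u\in C(\R;H^{-3})\cap L^3_{\rm loc}(\R\times\T)$;
\item with $P=-\Delta^{-1}\Div\Div(u\otimes u)$, for all $s<t$,
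\[
u(t)-u(s)+\int_s^t\Div(u\otimes u+P\Id)\,\dd t'=W(t)-W(s).
\]
\end{enumerate}
Its \emph{dissipation} is the random distribution given, for $\psi\in C_c^\infty(\R\times\T)$, by
\[
\langle D,\psi\rangle=\int_\R\int_\T\Big[\frac{|u|^2}2\partial_t\psi+\Big(\frac{|u|^2}2+P\Big)u\cdot\nabla\psi+\frac\psi2\sum_i|\sigma_i|^2\Big]\dd x\,\dd t+\sum_i\int_\R\Big(\int_\T\psi\,u\cdot\sigma_i\,\dd x\Big)\dd\beta_i .
\]
\end{Definition}

Our main result is the following.

\begin{Theorem}\label{main}
Let $\eta>0$ and $3\le p<\frac72$. More generally, let $p\ge3$ be such that
\begin{equation}\label{Gint}
\E\|G_0\|_{L^{q_0}}^{q_0}<\infty\quad\text{for some }q_0>p-2 .
\end{equation}
Then there is a stochastic basis carrying a copy of $(W,M)$, a weak solution $u$ of \eqref{euler} and a progressively measurable process $\Lambda$ with the following properties.
\begin{enumerate}[i)]
\item The joint law of $u$, $\Lambda$, $M$ and the increments of $W$ is invariant under all time shifts, and $\E\|u(t)\|_{L^p}^p<\infty$. If the law of $(W,M)$ is invariant under spatial translations, then so is this joint law.
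\item Almost surely, $\Lambda(t)>0$ for a.e.\ $t$ and $D=\Lambda(t)M_t(\dd x)\,\dd t$. In particular, the local energy inequality holds on $\R\times\T$.
\item $\E\int_0^1\Lambda\,\dd t=\ep$ and $\E\int_0^1|\Lambda-\ep|\,\dd t\le\eta$.
\item As $\ell\to0$,
\[
\frac1{4\pi}\int_{|\xi|=1}\E\int_\T\big[(u(t,x+\ell\xi)-u(t,x))\cdot\xi\big]^3\,\dd x\,\dd\xi=-\frac45\,\ep\ell+O(\ell^3).
\]
\end{enumerate}
\end{Theorem}

\begin{Remark}
The kernel of $\nabla\Delta^{-1}$ lies in $L^{q_0}$ for $q_0<\frac32$, so \eqref{Gint} always holds when $p<\frac72$. Hence the dissipation may even be concentrated at a single point. If $M_0(B_r)\le Cr^2$ for all balls, then the $j$-th dyadic piece of the kernel contributes $O(1)$ to $G_0$ in $L^\infty$ and $O(2^{-j})$ in $L^1$, so every finite $p$ is allowed. This covers uniform dissipation and dissipation on a smooth sheet.
\end{Remark}

\begin{Remark}
The solution is first built on the \emph{given} basis, with $u(t+1)=u(t)\circ\Theta_1$. The only additional randomness is one uniformly distributed shift in space-time. Moreover, $u$ determines $W$ and $D$, hence $M$. Different laws of $M$ therefore give different stationary laws of $u$.
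\end{Remark}

\begin{Remark}
One cannot take $\eta=0$. If $\Lambda=\ep$, then $\frac12\|u\|_{L^2}^2$ agrees for a.e.\ $t$ with a continuous non-negative martingale with differential $\langle u,\dd W\rangle$. It converges almost surely and is stationary, hence constant. Then $\langle u,\sigma_i\rangle\equiv0$ for all $i$, whereas this process has positive quadratic variation when $\sigma_i\ne0$.
\end{Remark}

For $0<\gamma<\sqrt6$, the multiplicative chaos $e^{\gamma\mathcal X-\frac{\gamma^2}2\E\mathcal X^2}\dd x$ of a homogeneous log-correlated Gaussian field $\mathcal X$ on $\T$ is a non-zero finite measure, carried by a set of Hausdorff dimension $3-\gamma^2/2$, see \cite{Ka,RV}. Let $\mathcal X_t$ be a stationary Ornstein--Uhlenbeck process with this marginal, independent of $W$, and let $M_t$ be its chaos divided by the total mass. Theorem \ref{main} gives the following.

\begin{Corollary}
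If $W$ is homogeneous in space and $0<\gamma<\sqrt6$, then \eqref{euler} has a stationary homogeneous weak solution that satisfies the four-fifths law and whose dissipation is, at a.e.\ time, a positive multiple of the Gaussian multiplicative chaos with parameter $\gamma$.
\end{Corollary}

The proof of Theorem \ref{main} has three parts.
\begin{itemize}
\item[(i)] A subsolution given at a stopping time is continued until it reaches a reference state at an integer time (Proposition \ref{return}).
\item[(ii)] Before a stopping time, adapted oscillations remove most of the Reynolds stress and bring the flux defect close to $\Lambda G$ (Lemma \ref{osc}).
\item[(iii)] Alternating (i) and (ii) gives an exact solution between two visits to the reference state. Shifted copies of it are then concatenated (Section \ref{S6}).
\end{itemize}

\section{Transformation to a system with random coefficients}\label{S3}

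An integral without a domain is taken over $\T$, and $\dev$ is the traceless part of a matrix. For a scalar $f$ we write $\Div^{-1}f=\nabla\Delta^{-1}(f-\int f)$. For a vector field $a$, $\Div^{-1}a$ is the symmetric traceless field with divergence $a-\int a$ defined in \cite{DS2}. Both operators are Fourier multipliers of order $-1$, given by integrable kernels.

\subsection{The Ornstein--Uhlenbeck process}

For $0<\alpha\le1$ put
\[
Z(t)=\int_{-\infty}^te^{s-t}\,\dd W(s),\qquad y(t)=\alpha\int_{-\infty}^te^{\alpha(s-t)}\|Z(s)\|_{L^2}^2\,\dd s .
\]
Then $\dd Z=-Z\,\dd t+\dd W$ and $y'/\alpha=\|Z\|_{L^2}^2-y$. Since $\E\|Z\|_{L^2}^2=\ep$, the ergodic theorem lets us fix $\alpha$ so that
\begin{equation}\label{alpha}
\E|y(0)-\ep|\le\eta/2 .
\end{equation}
Unless stated otherwise, constants $C$, $C_m$ depend only on the noise, $\alpha$, $p$ and the indicated index. For an interval $I$ set
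\[
Y_I=\|Z\|_{C^{1/4}(I;H^3)}+\sup_I(y+1/y),\qquad Y_t=Y_{\{t\}} .
\]

\begin{Lemma}\label{noise}
Let $m\ge1$. Then $\E Y_{[0,t]}^m\le C_m(1+t)$. If $\tau$ is a finite stopping time and $s\ge0$ is $\FF_\tau$-measurable, then
\[
\E\big[Y^m_{[\tau+s,\tau+s+2]}\,\big|\,\FF_\tau\big]\le C_m\big(1+e^{-\alpha s}Y_\tau^2\big)^m .
\]
\end{Lemma}

\begin{proof}
We have $Z(\tau+t)=e^{-t}Z(\tau)+Z^0(t)$, where $Z^0$ is an Ornstein--Uhlenbeck process that starts at zero and is independent of $\FF_\tau$. By Kolmogorov's criterion, its $C^{1/4}H^3$ norm on intervals of length two has all moments, uniformly in the interval. This bounds $Z$, and also $y$, because
\[
y(\tau+t)\le e^{-\alpha t}\big(y(\tau)+2\|Z(\tau)\|_{L^2}^2\big)+2\alpha\int_0^te^{\alpha(t'-t)}\|Z^0(t')\|_{L^2}^2\,\dd t' .
\]
For $t\le1$ we have $y(\tau+t)\ge y(\tau)/e$. For $j+1\le t\le j+2$ we have $y(\tau+t)\ge\alpha e^{-2}\xi_j$, where $\xi_j=\int_{\tau+j}^{\tau+j+1}\|Z\|_{L^2}^2$. Given $\FF_{\tau+j}$, the variable $\xi_j$ is the squared norm of a Gaussian vector with a fixed covariance of infinite rank. Projecting onto $2m$ eigenvectors gives $\Prob(\xi_j\le a\,|\,\FF_{\tau+j})\le C_ma^m$, whatever the mean. This bounds $1/y$. The same arguments show that $Y_{[0,2]}$ has all moments. The first claim follows from stationarity and $Y_{[0,t]}\le C\max_{0\le j\le t}Y_{[j,j+2]}$.
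\end{proof}

\subsection{The abstract problem}

The unknown $X=(v,S,k,\Psi,\Lambda)$ consists of a solenoidal field $v$ of zero mean, a symmetric matrix field $S$, a scalar $k$, a vector field $\Psi$ and a function $\Lambda$ of time alone. They solve, in the sense of distributions, the linear system
\begin{align}
\partial_tv+\Div S&=Z,\label{A1}\\
\partial_tk+\Div\Psi+S:\nabla Z-Z\cdot v&=-\Lambda.\label{A2}
\end{align}
We associate with $X$ the velocity $u=Z+v$, the turbulent energy $\kappa=k-\frac12|v|^2$, and the Reynolds stress
\begin{equation}\label{R}
R=\dev(S-u\otimes u)+\tfrac23\kappa\Id=\dev S+\tfrac23\big(k+Z\cdot v+\tfrac12|Z|^2\big)\Id-u\otimes u .
\end{equation}
Thus $\tr R=2\kappa$, and $R$ is a concave function of $(v,S,k)$ in the order of symmetric matrices. The pressure $P$ and the flux defect $F$ are defined by
\begin{equation}\label{F}
S=u\otimes u+R+P\Id,\qquad \Psi+SZ=\big(\tfrac12|u|^2+\kappa+P\big)u+Ru+F .
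\end{equation}

\begin{Lemma}\label{back}
Let $X$ be an adapted, locally integrable solution of \eqref{A1}, \eqref{A2} on $\R\times\T$ with $v\in C(\R;H^{-3})\cap L^3_{\rm loc}$. If $R=0$ and $F=\Lambda G$, then $u$ is a weak solution of \eqref{euler} with $D=\Lambda M_t(\dd x)\,\dd t$.
\end{Lemma}

\begin{proof}
Equation \eqref{A1} says that $\dd u+\Div S\,\dd t=\dd W$, and $S=u\otimes u+P\Id$. Since $\Div\Div S=0$, $P$ is the pressure of Definition \ref{Dsol} up to a function of time. The process $v$ is adapted and absolutely continuous in $H^{-3}$, and $Z$ is a semimartingale in $H^3$. After multiplication by a test function, It\^o's product rule therefore applies and gives
\[
\dd\big(\tfrac12|Z|^2+Z\cdot v\big)=u\cdot\dd W+\Big(\frac12\sum_i|\sigma_i|^2-Z\cdot v-\Div(SZ)+S:\nabla Z\Big)\dd t .
\]
Add \eqref{A2}, and use $\frac12|Z|^2+Z\cdot v+k=\frac12|u|^2$, \eqref{F} and $\Div G=M-1$. The result is \eqref{balance} with $D=\Lambda M$.
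\end{proof}

\subsection{Subsolutions}

Let $\|\cdot\|_I$ be the norm of bounded functions on $I\times\T$ that are H\"older continuous with exponent $\frac14$ in $t$ and $\frac12$ in $x$. Note that $\|Z\|_I+\|\nabla Z\|_I\le CY_I$. We put
\[
\nn X_I=\|(v,S,k,\Psi)\|_I+\operatorname*{ess\,sup}_I\big(\Lambda+1/\Lambda\big).
\]
Both $\nn X_{[s,t]}$ and $Y_{[s,t]}$ are non-decreasing and left-continuous in $t$.

\begin{Definition}
Let $I$ be a compact interval whose endpoints are stopping times. A \emph{subsolution with margin $\delta>0$} on $I$ is a progressively measurable solution $X$ of \eqref{A1}, \eqref{A2} with $\Lambda>0$, $\nn X_I<\infty$ and $R\ge\delta\Id$ on $I\times\T$, almost surely. Its \emph{state} at time $t$ is $(v,S,k,\Psi)(t)$.
\end{Definition}

Every state satisfies $\Div v=0$, $\int v=0$ and $\Div\Div S=0$. Subsolutions with the same state at a common endpoint can be concatenated, and $\nn\cdot$ is subadditive under this operation. We use two ways of producing solutions of the linear system.

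\emph{Completion.} If $(v,S)$ solves \eqref{A1} and $k$ is Lipschitz in time, then \eqref{A2} holds with
\begin{equation}\label{compl}
\Psi=-\Div^{-1}f,\qquad\Lambda=-\int f,\qquad f=\partial_tk+S:\nabla Z-Z\cdot v .
\end{equation}

\emph{Correction.} Suppose that \eqref{A1} and \eqref{A2} hold with additional terms $a$ and $b$ on their right-hand sides. Then $\int a=0$, and we obtain an exact solution by replacing $S,\Psi,\Lambda$ with
\begin{equation}\label{corr}
S-\Div^{-1}a,\qquad\Psi-\Div^{-1}\tilde b,\qquad\Lambda-\int\tilde b,\qquad\text{where }\ \tilde b=b-\Div^{-1}a:\nabla Z .
\end{equation}
The change is at most $C(Y_I\|a\|+\|b\|)$, both in the uniform norm and in $\|\cdot\|_I$. It vanishes at every time at which $a$ and $b$ vanish.

\subsection{Ground states}

Let $L(t)$ be Lipschitz and non-increasing. The \emph{ground state with reserve $L$} is the completion of
\[
v=0,\qquad S=\Div^{-1}Z,\qquad k=L+y/\alpha .
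\]
Since $\int S:\nabla Z=-\|Z\|_{L^2}^2$, it has $\Psi=-\Div^{-1}(S:\nabla Z)$ and $\Lambda=y-L'$. For a suitable constant $C_0$, it has margin $1$ as long as
\[
L(t)\ge\LL(t):=C_0\big(1+\|Z(t)\|_{H^3}^2\big).
\]
Let $K$ be a large number, to be fixed in Section \ref{S6}. A time $t$ is \emph{calm} if $\LL(t)<K$. We say that $X$ is \emph{at rest} at $t$ if $t$ is calm, $v(t)=0$ and $k(t)=K+y(t)/\alpha$.

\section{Continuation past a stopping time}\label{S4}

We first describe a single attempt to bring a given state to rest.

\begin{Lemma}\label{round}
There are an integer $c\ge20$ and a constant $K_*$ such that the following holds for $K\ge K_*$. Let $\tau$ be a finite stopping time. Suppose that an integer $N\ge K$, a number $\delta\in[2/N,1]$ and a state at time $\tau$ are $\FF_\tau$-measurable and satisfy
\begin{equation}\label{level}
\|(v,S,k,\Psi)(\tau)\|_{C^{1/2}}\le N,\qquad Y_\tau^3\le N,\qquad R(\tau)\ge\delta\Id .
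\end{equation}
Then there are a stopping time $\tau'\le\tau+N^{20}+2$ and a subsolution $X$ on $[\tau,\tau']$ starting from this state, with margin $\delta-1/N$, such that $\nn X_{[\tau,\tau']}\le N^c$ and $Y_{\tau'}\le N$. Moreover, $\Omega$ splits into three events in $\FF_{\tau'}$:
\begin{enumerate}[(a)]
\item $\tau'>\tau$ is an integer and $X$ is at rest at $\tau'$;
\item the state at $\tau'$ is the ground state with reserve $\LL(\tau')$; this event has probability at most $\frac14$ given $\FF_\tau$, and $\E[1_{(b)}Y_{\tau'}^m\,|\,\FF_\tau]\le C_m$ for all $m$;
\item an exceptional event, whose probability given $\FF_\tau$ is at most $\min\{\frac14,C_mN^{-m}\}$ for all $m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
As $N$ takes countably many values, we may treat it as a constant. It is as large as we please, by the choice of $K_*$. We write $s=t-\tau$.

\medskip
\noindent{\bf Step 1: Galerkin approximation.}
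Put $n=N^{400}$ and $\mu=N^{-100}$. Let $\Pi$ be the orthogonal projection onto solenoidal trigonometric polynomials of zero mean and of degree at most $n$ in each variable. Let $J$ be the convolution with the product Fej\'er kernel of degree $n$. This kernel is an even probability density with second moment $O(1/n)$. Hence
\begin{equation}\label{fejer}
\|Jf-f\|_{L^\infty}\le C\mu\|f\|_{C^{1/2}} .
\end{equation}
Let $U$ solve the finite-dimensional equation
\[
\dd U+\Pi\Div(U\otimes U)\,\dd t=\Pi\,\dd W,\qquad U(\tau)=Jv(\tau)+\Pi Z(\tau).
\]
Then $V=U-\Pi Z$ satisfies $\partial_tV=\Pi Z-\Pi\Div(U\otimes U)$. The nonlinearity conserves $\|U\|_{L^2}$, so It\^o's formula and the Burkholder--Davis--Gundy inequality give
\[
\E\Big[\sup_{s\le N^{20}+2}\|U\|_{L^2}^{2m}\,\Big|\,\FF_\tau\Big]\le C_mN^{20m}.
\]
Define
\[
\tau_*=\inf\big\{t\ge\tau:\ Y_{[\tau,t]}>N\ \text{ or }\ \|U(t)\|_{L^2}>N^{15}\big\}.
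\]
By the last estimate and Lemma \ref{noise}, in which $Y_\tau^2\le N^{2/3}$,
\begin{equation}\label{rare}
\Prob\big(\tau_*\le\tau+N^{20}+2\,\big|\,\FF_\tau\big)\le C_mN^{-m}\quad\text{for all }m .
\end{equation}
Everything below is defined and estimated for $t\le\tau_*$ only.

\medskip
\noindent{\bf Step 2: The mollified flow.}
For $s\le N^{20}$ let $X^f$ be the completion of
\begin{align*}
v^f&=JV,\qquad S^f=J(U\otimes U)-\big(\Delta^{-1}\Div\Div J(U\otimes U)\big)\Id+\Div^{-1}(Z-JZ),\\
k^f&=\tfrac12J|V|^2+\mu\big(J|V|^2-\|V\|_{L^2}^2\big)+\kappa(\tau)-N^{-30}s .
\end{align*}
Equation \eqref{A1} holds because $J\Pi$ is the composition of $J$ and the Leray projection on fields of zero mean. Let $\mathcal C=J(V\otimes V)-JV\otimes JV\ge0$. Since $\|Z\|_{H^3}\le N$, the average of $|\Pi Z(\cdot)-Z(x)|^2$ against the Fej\'er kernel centred at $x$ is at most $CN^2/n$. The Cauchy--Schwarz inequality gives, for $u^f=JV+Z$,
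\[
\big|J(U\otimes U)-u^f\otimes u^f-\mathcal C\big|+\big|\Div^{-1}(Z-JZ)\big|\le CN^{-199}\big(J|V|^2\big)^{1/2}+CN^{-198}.
\]
We insert this in \eqref{R}, and use $\frac23\kappa(\tau)\ge\delta$ and $\mu\|V\|_{L^2}^2\le4N^{-70}$. By Young's inequality,
\begin{equation}\label{Rf}
R^f\ge\Big(\delta-N^{-10}+\frac\mu3J|V|^2\Big)\Id .
\end{equation}
Next, $\frac{\dd}{\dd t}\frac12\|V\|_{L^2}^2=\int V\cdot Z-\int U\otimes U:\nabla\Pi Z$. Thus \eqref{compl} and \eqref{fejer} yield
\begin{equation}\label{Lf}
\Lambda^f=N^{-30}+\int U\otimes U:\nabla(\Pi Z-JZ)+\int(Z-JZ)\cdot(Z-V)=N^{-30}+O(N^{-69}).
\end{equation}

\medskip
\noindent{\bf Step 3: Transition to a ground state.}
Fix a smooth non-decreasing function $\theta_0$ that equals $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$, and put $\theta=\theta_0(s/N^{20})$. As $\theta_0\ge0$ has a bounded second derivative, $0\le\theta'\le CN^{-20}\theta^{1/2}$. Set $\rho=(1+|\Div^{-1}v^f|^2)^{1/2}$, and let $\hat X$ be the completion of
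\begin{align*}
\hat v&=(1-\theta)v^f,\qquad\hat S=(1-\theta)S^f+\theta\Div^{-1}Z+\theta'\Div^{-1}v^f,\\
\hat k&=(1-\theta)k^f+\theta(N^3+y/\alpha)+2\theta'\Big(\rho-\int\rho\Big).
\end{align*}
Again \eqref{A1} holds. The ground state with reserve $N^3$ has margin $1$, because $\LL\le C_0(1+N^2)$. Also $\theta'\int\rho\le CN^{-5}$. By \eqref{Rf} and the concavity of $R$,
\begin{equation}\label{Rhat}
\hat R\ge(\delta-N^{-10})\Id+\theta'\Div^{-1}v^f+\frac43\theta'\Big(\rho-\int\rho\Big)\Id\ge(\delta-CN^{-5})\Id .
\end{equation}
Formula \eqref{compl} gives
\[
\hat\Lambda=(1-\theta)\Lambda^f+\theta y+\theta'\Big(\int(k^f+Z\cdot v^f)-N^3-y/\alpha\Big).
\]
The last bracket is at least $-2N^3$, since $k^f\ge\frac12|v^f|^2$. Moreover, $y\ge1/N$ and $2N^3\theta'\le\theta/(2N)+CN^{-33}$. Together with \eqref{Lf}, this shows
\begin{equation}\label{Lhat}
\hat\Lambda\ge\tfrac14N^{-30}.
\end{equation}
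The field $V$ is a trigonometric polynomial of degree $n$, and $\partial_tV$ is a quadratic expression in $V$ and $\Pi Z$. Hence $\nn{\hat X}\le N^{c_1}$ for an absolute constant $c_1$. Note that $\hat X=X^f$ for $s\le1$, and that at $s=N^{20}$ it is the ground state with reserve $N^3$.

\medskip
\noindent{\bf Step 4: Matching the initial state.}
Write $[f]=f(\tau)-\hat f(\tau)$. By \eqref{level} and \eqref{fejer}, $|[v]|\le CN^{-99}$ and $|[k]|\le CN^{-98}$. The jumps $[S]$ and $[\Psi]$ are bounded by $2N^{c_1}$ in $C^{1/2}$. Fix a smooth $\zeta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$ and vanishes on $[1,\infty)$. Put $h=N^{-4c_1-400}$ and $\zeta_h(s)=\zeta(s/h)$, and define
\begin{align*}
S_1&=\zeta_he^{s\Delta}[S],&v_1&=[v]-\int_0^s\Div S_1\,\dd s',\\
\Psi_1&=\zeta_he^{s\Delta}[\Psi],&k_1&=[k]-\int_0^s\big(\Div\Psi_1+S_1:\nabla Z-Z\cdot v_1\big)\,\dd s'.
\end{align*}
The field $v_1$ is solenoidal because $\Div\Div[S]=0$. The operator $\nabla e^{s\Delta}$ has norm at most $Cs^{-1/2}$ on $L^\infty$ and on $C^{1/2}$. Therefore, for $s\le1$,
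\[
|v_1|\le CN^{-99},\qquad|k_1|\le CN^{-98},
\]
and the H\"older norms of all four functions are bounded by a fixed power of $N$.

The quintuple $(\hat v+\zeta v_1,\hat S+S_1,\hat k+\zeta k_1,\hat\Psi+\Psi_1,\hat\Lambda)$ has the prescribed state at $s=0$. It solves \eqref{A1}, \eqref{A2} up to the terms $a=\zeta'v_1$ and $b=\zeta'k_1$, which are supported in $\frac12\le s\le1$. Let $X$ be its correction \eqref{corr}. Then $X=\hat X$ for $s\ge1$, and $\Lambda\ge\frac18N^{-30}$ by \eqref{Lhat}.

It remains to check the margin for $s\le1$. For $h\le s\le1$, formula \eqref{R} gives
\[
|R-R^f|\le CN^{-99}|JV|+CN^{-98}\le\frac\mu3J|V|^2+CN^{-98},
\]
which is covered by \eqref{Rf}. For $s\le h$, the functions $v,k,Z$ are within $CN^{-98}$ of their values at $\tau$, and $S$ is within $CN^{-100}$ of $\zeta_hS(\tau)+(1-\zeta_h)\hat S(\tau)$. Hence $R$ is within $CN^{-97}$ of $\zeta_hR(\tau)+(1-\zeta_h)R^f(\tau)$. In both cases, and for $s\ge1$ by \eqref{Rhat}, the margin is at least $\delta-1/N$.

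\medskip
\noindent{\bf Step 5: Dissipating the reserve.}
Let $t_1=\tau+N^{20}$ and $t_2=\lceil t_1\rceil+1$. On $[t_1,t_2]$ let $X$ be the ground state whose reserve $L$ decreases linearly from $N^3$ to $K$. Let $\tau_{**}$ be the first time in $[t_1,t_2]$ at which $L\le\LL$, or $\infty$ if there is none. Put $\tau'=\min\{\tau_*,\tau_{**},t_2\}$.

Event (c) is $\{\tau_*<\tau_{**}\wedge t_2\}$, and its probability is bounded by \eqref{rare}. Event (b) is $\{\tau_{**}\le\tau_*\wedge t_2\}$. On it we have $Y_{\tau'}\le Y_{[t_1,t_1+2]}$ and $C_0(1+Y_{[t_1,t_1+2]}^2)\ge K$. By Lemma \ref{noise}, the conditional moments of $Y_{[t_1,t_1+2]}$ are bounded independently of $N$ and $K$. This proves the assertions in (b) for large $K_*$. On the remaining event, $X$ is at rest at $\tau'=t_2$. All the bounds obtained for $\nn X$ are fixed powers of $N$.
\end{proof}

Repeated attempts succeed almost surely, and their total cost is polynomial.

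\begin{Proposition}\label{return}
Let $K\ge K_*$ and $0<\delta\le1$. Let $\tau$ be a finite stopping time, and suppose that an $\FF_\tau$-measurable state and an $\FF_\tau$-measurable integer $N\ge K+4/\delta$ satisfy \eqref{level}. Then there are an integer-valued stopping time $T>\tau$ and a subsolution $X$ on $[\tau,T]$ with margin $\delta/2$ that starts from this state and is at rest at $T$. For every $m\ge1$,
\[
\E\big[\big(T-\tau+\nn X_{[\tau,T]}\big)^m\,\big|\,\FF_\tau\big]\le C_mN^{cm}.
\]
\end{Proposition}

\begin{proof}
We apply Lemma \ref{round} repeatedly, starting with $N_1=N$, until event (a) occurs. If attempt $j$ ends with (c), we take $N_{j+1}=N_j^c$. If it ends with (b), the state has norm at most $CY_{\tau'}^2$ and margin $1$, and we take $N_{j+1}=N+\lceil CY_{\tau'}^3\rceil$. Along any run of outcomes (c), the levels are at least $N$ and at least double at each step. The total loss of margin along the run is thus at most $2/N\le\delta/2$. Hence the hypotheses of the lemma hold at every attempt.

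Put $N_j=0$ if attempt $j$ does not take place. Given $\FF_\tau$, attempt $j$ takes place with probability at most $2^{1-j}$. By (b) and (c), $\E[N_j^m\,|\,\FF_\tau]\le C_mN^m$ for all $j$ and $m$. The Cauchy--Schwarz inequality then gives $\E[N_j^{cm}\,|\,\FF_\tau]\le C_m2^{-j/2}N^{cm}$. Since $T-\tau+\nn X_{[\tau,T]}\le3\sum_jN_j^c$, Minkowski's inequality completes the proof.
\end{proof}

\section{Convex integration}\label{S5}

From now on $q=p-2\ge1$.

\subsection{Pipe flows with prescribed flux}

Brackets $\langle\cdot\rangle$ denote the mean value of a periodic function.

\begin{Lemma}\label{pipes}
Let $R_*\ge\delta\Id$ be symmetric, $\delta>0$, and let $F_*\in\R^3$. There is a smooth field $\WW$ on $\R^3$, periodic with respect to a rotated copy of $\mathbb Z^3$, such that
\begin{gather*}
\Div\WW=0,\qquad\Div(\WW\otimes\WW)=0,\qquad\Div(|\WW|^2\WW)=0,\\
\langle\WW\rangle=0,\qquad\langle\WW\otimes\WW\rangle=R_*,\qquad\big\langle\tfrac12|\WW|^2\WW\big\rangle=F_*,\qquad\langle|\WW|^p\rangle\le C\big(|R_*|^{p/2}+\delta^{3-p}|F_*|^q\big).
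\end{gather*}
The field and the lattice are Borel functions of $(R_*,F_*)$. Each $C^m$ norm of $\WW$ is bounded by a polynomial in $|R_*|+|F_*|+1/\delta$.
\end{Lemma}

\begin{proof}
Write $R_*=\sum_{i=1}^3r_i\xi_i\otimes\xi_i$ with an orthonormal frame $(\xi_i)$. The set of such frames is non-empty and compact, and has a closed graph as a function of $R_*$. The selection theorem of Kuratowski and Ryll-Nardzewski (see \cite{Wa}) thus provides a Borel choice.

Fix a smooth $\varphi$ supported in the unit disc of $\R^2$ with $\int_{\R^2}\varphi=0$, $\int_{\R^2}\varphi^2=1$ and $\int_{\R^2}\varphi^3=c_\varphi>0$. Let $z^+=(\frac14,\frac58)$ and $z^-=(\frac14,\frac78)$. Given $s\in\R$, put $\ell=\min\{\frac1{10},c_\varphi/|s|\}$. Let $a_\pm\ge0$ be the unique solution of $a_+^2+a_-^2=1$, $a_+^3-a_-^3=s\ell/c_\varphi$, and let $\varphi_s$ be the periodic extension of
\[
\frac{a_+}\ell\,\varphi\Big(\frac{z-z^+}\ell\Big)-\frac{a_-}\ell\,\varphi\Big(\frac{z-z^-}\ell\Big).
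\]
Its first three moments are $0$, $1$ and $s$, and $\langle|\varphi_s|^p\rangle\le C(1+|s|^{q})$. With $x_i=x\cdot\xi_i$ and indices taken modulo $3$, set
\[
\WW=\sum_{i=1}^3r_i^{1/2}\varphi_{s_i}(x_{i+1},x_{i+2})\,\xi_i,\qquad s_i=2r_i^{-3/2}F_*\cdot\xi_i .
\]
The $i$-th term is constant along $\xi_i$ and supported where $(x_{i+1},x_{i+2})\in(0,\frac12)\times(\frac12,1)$ modulo $1$. These three sets are disjoint, and all the assertions follow.
\end{proof}

\subsection{An adapted oscillatory lemma}

\begin{Lemma}\label{osc}
Let $A$ be a sufficiently large integer and $1/A\le\delta'\le\delta/6\le1$. Let $X$ be a subsolution with margin $\delta$ on $[0,\tau]$ such that $\nn X_{[0,\tau]}+Y_{[0,\tau]}\le A$ on $\{\tau>0\}$. Let $\Gamma$ be an adapted vector field with $\|\Gamma\|_{W^{1,\infty}((0,\infty)\times\T)}\le A$.

Then there is a subsolution $X'$ on $[0,\tau]$ with margin $2\delta'$ and with the same state as $X$ at all integer times. On $\{\tau>0\}$ it satisfies $\nn{X'}_{[0,\tau]}\le A^C$ and $|\Lambda'-\Lambda|\le\Lambda/A$. For every integer $t\le\tau$,
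\begin{gather}
\int_0^t\!\!\int(\kappa')^{p/2}\le t\Big((5\delta')^{p/2}+\frac1A\Big),\qquad\int_0^t\!\!\int|F'-\Gamma|^q\le\frac tA,\label{o1}\\
\int_0^t\!\!\int|u'-u|^p\le C\int_0^t\!\!\int\big(\kappa^{p/2}+\delta^{3-p}|F-\Gamma|^q\big)+\frac tA.\label{o2}
\end{gather}
\end{Lemma}

\begin{proof}
We use three parameters $1/\nu$, $1/h$ and $\lambda$. Each is an integer power of $A$, and they are chosen in this order. The exponents $C$ in Steps 1--3 do not depend on them.

\medskip
\noindent{\bf Step 1: Freezing.}
Divide $[0,\infty)\times\T$ into cubic cells of side $h$. In each cell fix a smooth cut-off $0\le\chi\le1$, compactly supported in its interior and equal to $1$ outside a fraction $\nu$ of its volume. Its derivatives of order $m$ are $O((\nu h)^{-m})$. Consider a cell whose initial time $t_*$ is less than $\tau$, and let $z_*$ be the centre of its initial face. Denote by $u_*,v_*,Z_*,P_*$ the values at $z_*$, and put
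\[
R_*=R(z_*)-3\delta'\Id\ge\frac\delta2\Id,\qquad F_*=(F-\Gamma)(z_*).
\]
These quantities are $\FF_{t_*}$-measurable. So is the field $\WW$ of Lemma \ref{pipes}, and any fixed number of its derivatives is bounded by $A^C$. Up to time $\tau$, the state of $X$ and the functions $Z$, $\nabla Z$, $\Gamma$ oscillate by at most $CAh^{1/4}$ on the cell.

\medskip
\noindent{\bf Step 2: The increments.}
Periodic functions are evaluated at $\lambda(x-tu_*)$, so that $D_*=\partial_t+u_*\cdot\nabla$ annihilates them. Put
\[
w=\chi\WW,\qquad\Sigma=\chi^2(\WW\otimes\WW-R_*),\qquad\Xi=\chi^3\big(\tfrac12|\WW|^2\WW-F_*\big).
\]
Write $\WW=\operatorname{curl}\mathcal V$ with $\mathcal V$ periodic, and let $\tilde w=\lambda^{-1}\operatorname{curl}(\chi\mathcal V)$. Both $\tilde w-w$ and $D_*(\tilde w-w)$ are $O(\omega)$, where $\omega=\lambda^{-1}(A/\nu h)^C$. We add to $(v,S,k,\Psi)$ the increments
\begin{equation}\label{incr}
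\begin{aligned}
v^\sharp&=\tilde w,&S^\sharp&=\tilde w\otimes u_*+u_*\otimes\tilde w+\Sigma,\\
k^\sharp&=v_*\cdot\tilde w+\tfrac12\tr\Sigma,&\Psi^\sharp&=k^\sharp u_*+\Sigma v_*+\Xi+c_*\tilde w,
\end{aligned}
\end{equation}
where $c_*=P_*+\frac{15}2\delta'+\frac12|u_*|^2-u_*\cdot Z_*$. They are adapted, and they produce in \eqref{A1}, \eqref{A2} the errors
\[
a=D_*\tilde w+\Div\Sigma,\qquad b=v_*\cdot a+\tfrac12D_*\tr\Sigma+\Div\Xi+S^\sharp:\nabla Z-Z\cdot\tilde w .
\]
By Lemma \ref{pipes}, the terms in which a derivative falls on a periodic function cancel. In $b$ we replace $Z$ and $\nabla Z$ by their values at $z_*$, at a cost of $A^Ch^{1/4}$. Up to $O(\omega+A^Ch^{1/4})$, each error is then a finite sum of terms $f\,g(\lambda(x-tu_*))$. Here $g$ is periodic with zero mean, and $f$ is a power of $\chi$ or a first derivative of such a power.

Such a term equals
\[
\Div\big(\lambda^{-1}f\,(\Div^{-1}g)\big)-\lambda^{-1}(\Div^{-1}g)\nabla f,
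\]
with $\Div^{-1}g$ computed on the period cell of $g$. We subtract the field under the divergence from $S^\sharp$ or $\Psi^\sharp$, respectively. This changes the increments by $O(\omega)$ and leaves errors of size $O(\omega+A^Ch^{1/4})$, supported inside the cells. We sum over the cells and apply the correction \eqref{corr}. The result is an adapted solution $X'$ of \eqref{A1}, \eqref{A2}, with the same state as $X$ at all multiples of $h$.

\medskip
\noindent{\bf Step 3: The new defects.}
On each cell, up to $O(\omega+A^Ch^{1/4})$, we have $\Lambda'=\Lambda$, and the state of $X'$ is the state of $X$ at $z_*$ plus the increments \eqref{incr} with $w$ in place of $\tilde w$. To the same accuracy, $u'=u_*+w$ and
\[
S'-u'\otimes u'=(S-u\otimes u)(z_*)-\chi^2R_*,\qquad\kappa'=\kappa(z_*)-\tfrac12\chi^2\tr R_* .
\]
Thus $P'=P_*$ and
\begin{equation}\label{Rnew}
R'=3\delta'\Id+(1-\chi^2)R_* .
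\end{equation}
The increment of $\Psi+SZ$ is
\[
\big(u_*\cdot w+\tfrac12\tr\Sigma\big)u_*+\Sigma u_*+\Xi+\big(P_*+\tfrac{15}2\delta'+\tfrac12|u_*|^2\big)w .
\]
When we insert it in \eqref{F}, all terms containing $u_*$ cancel, and we find, to the same accuracy,
\begin{equation}\label{Fnew}
F'=F(z_*)-\chi^3F_*-(1-\chi^2)\big(R_*w+\tfrac12(\tr R_*)w\big).
\end{equation}

\medskip
\noindent{\bf Step 4: Choice of parameters.}
Where $\chi=1$, the right-hand sides of \eqref{Rnew} and \eqref{Fnew} are $3\delta'\Id$ and $\Gamma(z_*)$. Elsewhere they are bounded by $A^C$, and this region contributes at most $t\nu A^C$ to the integrals in \eqref{o1}. We choose first $\nu$, then $h$, then $\lambda$, so that $\nu A^C$ and $\omega+A^Ch^{1/4}$ are below a suitably large negative power of $A$. This gives \eqref{o1} and $R'\ge2\delta'\Id$. It also gives the bound on $\Lambda'-\Lambda$, since $\Lambda\ge1/A$.

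As $\lambda h$ is large, the average of $|w|^p$ over a cell is at most $2\langle|\WW|^p\rangle$. So \eqref{o2} follows from Lemma \ref{pipes} and $|R_*|\le C\kappa(z_*)$. Finally, all parameters are fixed powers of $A$, and hence $\nn{X'}_{[0,\tau]}\le A^C$.
\end{proof}

\section{Stationary solutions}\label{S6}

\subsection{Cycles}

Let $\Omega_0\in\FF_0$ be the event that the time $0$ is calm.

\begin{Definition}
A \emph{cycle} with margin $\delta$ is a pair $(X,T)$, where $T\ge1$ is an integer-valued stopping time and, on $\Omega_0$, $X$ is a subsolution on $[0,T]$ with margin $\delta$ that is at rest at $0$ and at $T$. We require $T+\nn X_{[0,T]}$ to have finite moments of all orders. Outside $\Omega_0$ we put $T=1$.
\end{Definition}

The functions $u,\kappa,F,\Lambda$ of a cycle are extended by zero outside $\Omega_0$ and for $t>T$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega\times(0,\infty)\times\T)$. Let $T\ge1$ be a random integer and $\xi\ge0$ a random variable. Splitting $[0,T]$ into unit intervals and using $1_{T>j}\le T^2/(j+1)^2$, we obtain from Lemma \ref{noise}, \eqref{Gint} and H\"older's inequality that
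\begin{equation}\label{randomT}
\E Y_{[0,T]}^m\le C_m(\E T^4)^{1/2},\qquad\E\Big[\xi\int_0^T\!\!\int|G|^q\Big]\le C_G\|\xi T^2\|_{L^{q_0/(q_0-q)}(\Omega)} .
\end{equation}
In particular, $\|F-\Lambda G\|_q<\infty$ for every cycle.

\subsection{Existence of a cycle}

On $\Omega_0$, follow the ground state with constant reserve $K$, and let $\tau$ be the first time at which $\LL\ge K$. If $\tau>1$, put $T_0=1$. Otherwise continue from $\tau$ by Proposition \ref{return}, with $\delta=1$ and $N=\lceil C(K+Y_\tau^3)\rceil$. This defines a cycle $(X_0,T_0)$ with margin $\delta_0=\frac12$.

By Lemma \ref{noise}, the events $\Omega\setminus\Omega_0$ and $\{\tau\le1\}$ have probability $O(K^{-m})$ for every $m$. Each moment of $T_0+\nn{X_0}$ is bounded by a power of $K$. Outside these events $T_0=1$ and $\Lambda_0=y$. In view of \eqref{alpha}, we can therefore fix $K\ge K_*$ so that
\begin{equation}\label{start}
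\Prob(\Omega\setminus\Omega_0)\le\frac14,\qquad\E(T_0-1)\le\frac14,\qquad\E\int_0^{T_0}|\Lambda_0-\ep|\,\dd t\le\frac{3\eta}4 .
\end{equation}

\subsection{Improving a cycle}

\begin{Proposition}\label{improve}
Let $(X,T)$ be a cycle with margin $\delta\le1$ and $\E T\le2$. Let $\delta'=\delta/6$ and $\eta'>0$. Then there is a cycle $(X',T')$ with margin $\delta'$ such that
\begin{gather}
\E|T'-T|+\|\Lambda'-\Lambda\|_1+\|F'-\Lambda'G\|_q^q\le\eta',\qquad\|\kappa'\|_{p/2}^{p/2}\le C(\delta')^{p/2},\label{i1}\\
\|u'-u\|_p^p\le C\big(\|\kappa\|_{p/2}^{p/2}+\delta^{3-p}\|F-\Lambda G\|_q^q\big)+\eta'.\label{i2}
\end{gather}
Moreover, $T'=T$ and $|\Lambda'-\Lambda|\le\eta'\Lambda$ outside an event of probability at most $\eta'$.
\end{Proposition}

\begin{proof}
Truncate $\Lambda G$ at a deterministic height and time, then mollify it in $x$ and over the past in $t$. This gives an adapted field $\Gamma$ with a deterministic bound in $W^{1,\infty}$ and with $\|\Gamma-\Lambda G\|_q$ as small as we like. We fix $\Gamma$ and then let $A\to\infty$. On $\Omega_0$ put
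\[
\tau=T\wedge\inf\big\{t\in[0,T]:\ \nn X_{[0,t]}+Y_{[0,t]}>A\big\},\qquad B=\{\tau<T\}.
\]
The variable $\nn X_{[0,T]}+Y_{[0,T]}$ has all moments, by \eqref{randomT}. Hence $\Prob(B)=O(A^{-m})$ for every $m$.

Define $X'$ on $[0,\tau]$ by Lemma \ref{osc}. Outside $B$ put $T'=T$; then $X'$ is at rest at $T'$, because $T$ is an integer. On $B$, the state of $X'$ at $\tau$ has margin $2\delta'$ and satisfies \eqref{level} with
\[
N=A^C+\big\lceil\|(v,S,k,\Psi)(0)\|_{C^{1/2}}+Y_0^3\big\rceil .
\]
We continue it by Proposition \ref{return} and let $T'$ be the resulting time. Then $(X',T')$ is a cycle with margin $\delta'$, and each moment of
\[
\xi=T+T'+\nn X_{[0,T]}+\nn{X'}_{[0,T']}+Y_{[0,T+T']}
\]
is bounded by a power of $A$.

Each random quantity whose expectation appears on the left of \eqref{i1} or \eqref{i2} is at most $C\xi^C(1+\int_0^{T'}\!\int|G|^q)$. By \eqref{randomT} and H\"older's inequality, the contribution of $B$ to these expectations tends to zero as $A\to\infty$. Outside $B$ we use \eqref{o1} and \eqref{o2} with $t=T$, together with $|\Lambda'-\Lambda|\le\Lambda/A$ and
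\[
|F'-\Lambda'G|\le|F'-\Gamma|+|\Gamma-\Lambda G|+|\Lambda G|/A .
\]
All the assertions follow for large $A$.
\end{proof}

\subsection{Passage to the limit}

Put $\delta_n=6^{-n}\delta_0$. Choose $0<\eta_n\le\delta_{n+1}^{3p/2}$ with $\sum_n\eta_n\le\frac14\min\{1,\eta/(1+\ep)\}$. Starting from $(X_0,T_0)$, apply Proposition \ref{improve} with $\eta'=\eta_n$ to obtain cycles $(X_n,T_n)$. Note that $\E T_n\le\frac32$ for all $n$. For $n\ge1$, \eqref{i1} and \eqref{i2} give
\[
\|u_{n+1}-u_n\|_p^p\le C\delta_n^{p/2}.
\]
Thus $u_n\to u$ in $L^p$ and $\Lambda_n\to\Lambda$ in $L^1$. Also $R_n\to0$ in $L^{p/2}$, because $R_n\ge0$ and $\tr R_n=2\kappa_n$, and $F_n-\Lambda_nG\to0$ in $L^q$. By the Borel--Cantelli lemma, almost surely $T_n$ is eventually equal to some $T$, and $|\Lambda_{n+1}-\Lambda_n|\le\eta_n\Lambda_n$ for all large $n$. Hence $T$ is a stopping time and, on $\Omega_0$, it is calm and $\Lambda>0$ a.e.\ on $(0,T)$. By \eqref{start},
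\begin{equation}\label{limit}
\E(T-1)\le\frac12,\qquad\E\int_0^T|\Lambda-\ep|\,\dd t\le\eta .
\end{equation}

Let $\bar P_n=\int P_n$. Replacing $(S_n,\Psi_n)$ with $(S_n-\bar P_n\Id,\Psi_n-\bar P_nv_n)$ affects neither \eqref{A1}, \eqref{A2} nor $R_n,F_n$. After this change, $P_n=-\Delta^{-1}\Div\Div(u_n\otimes u_n+R_n)$, which converges in $L^{p/2}$ by the Calder\'on--Zygmund inequality. Moreover, $\Lambda_nG\to\Lambda G$ in $L^1$, since $\|G_t\|_{L^1}\le C$.

Along a subsequence, therefore, almost surely on $\Omega_0$, all components of $X_n$ converge in $L^1((0,T)\times\T)$. By \eqref{A1}, $v_n$ also converges in $C([0,T];H^{-3})$. The limit $X$ is adapted, and has $R=0$ and $F=\Lambda G$. It satisfies \eqref{A1}, \eqref{A2} against all smooth test functions on $[0,T]\times\T$, with boundary values
\begin{equation}\label{ends}
v=0,\qquad k=K+y/\alpha\qquad\text{at }t=0\text{ and }t=T .
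\end{equation}

\subsection{Concatenation}

For $j\in\mathbb Z$ put $T^j=j+T\circ\Theta_j$ and $X^j(t)=X(t-j)\circ\Theta_j$. By \eqref{shift}, if $j$ is calm then $X^j$ is an adapted solution of \eqref{A1}, \eqref{A2} on $[j,T^j]$, and $T^j$ is calm.

Call an integer $m$ a \emph{cut} if it is calm and $T^j\le m$ for all $j<m$. This event belongs to $\FF_m$. By \eqref{start} and \eqref{limit}, the probability of its complement is at most
\[
\Prob(\Omega\setminus\Omega_0)+\sum_{i\ge1}\Prob(T>i)\le\frac34 .
\]
Since $\Theta_1$ is ergodic, the set of cuts is almost surely unbounded below.

Starting from a cut, iterate the map $j\mapsto T^j$. The resulting chain consists of calm times. It cannot jump over a later cut, so it passes through all of them. The union of these chains is therefore a single bi-infinite chain $\mathcal J$, and $\{j\in\mathcal J\}\in\FF_j$. Define $X^\infty=X^j$ on $[j,T^j)$ for $j\in\mathcal J$. By \eqref{ends}, this is an adapted solution of \eqref{A1}, \eqref{A2} on $\R\times\T$, and $X^\infty(t+1)=X^\infty(t)\circ\Theta_1$. By Lemma \ref{back}, $u^\infty$ is a weak solution of \eqref{euler} with $D=\Lambda^\infty M_t(\dd x)\,\dd t$.

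For any non-negative function $f$ of $(u,\Lambda)$, summing over the possible starting points $j\le0$ gives
\[
\E\int_0^1f(u^\infty,\Lambda^\infty)\,\dd t\le\E\int_0^Tf(u,\Lambda)\,\dd t .
\]
Hence $\E\int_0^1\|u^\infty\|_{L^p}^p\,\dd t<\infty$ and, by \eqref{limit}, $\E\int_0^1|\Lambda^\infty-\ep|\,\dd t\le\eta$.

Finally, let $(s,x_0)$ be uniformly distributed on $[0,1]\times\T$ and independent of $\FF$. Shift $u^\infty$, $\Lambda^\infty$, $M$, the increments of $W$ and the filtration by $s$ in time, and include $(s,x_0)$ in the filtration. If $(W,M)$ is homogeneous, translate the fields by $x_0$ as well. The law of $(W,M)$ does not change, and the joint law acquires the invariances stated in Theorem \ref{main} i). We call the shifted processes $u$ and $\Lambda$ again. Taking expectations in Definition \ref{Dsol} with $\psi=\psi(t)$ gives $\E\int_0^1\Lambda\,\dd t=\ep$. This proves parts i)--iii).

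\subsection{The four-fifths law}

Part iv) holds for every stationary weak solution with $\E\|u(t)\|_{L^3}^3<\infty$. The argument is the classical K\'arm\'an--Howarth--Monin computation, cf.\ \cite{DR,BCPW}, and we include it for completeness.

Let $\psi\in C_c^\infty([0,\frac12))$ be constant near zero, and define on $\R^3$
\[
H(z)=\Big(2\int_{|z|}^\infty r\psi(r)\,\dd r\Big)\Id+\psi(|z|)\,z\otimes z .
\]
This kernel is smooth, even and isotropic, so $H*u$ is solenoidal. It\^o's formula for $\int u\cdot H*u$ and stationarity give
\[
2\,\E\int u\otimes u:\nabla(H*u)=-\int_{\R^3}H:Q\,\dd z,\qquad Q(z)=\sum_i\int\sigma_i(x)\otimes\sigma_i(x+z)\,\dd x .
\]
Write $\delta u=u(x+z)-u(x)$ and sum over repeated indices. Expanding the product and using $\Div u=0$, we find
\[
\int_{\R^3}\partial_lH_{ij}(z)\int\delta u_i\,\delta u_j\,\delta u_l\,\dd x\,\dd z=-4\int u\otimes u:\nabla(H*u).
\]
Direct differentiation gives $\partial_lH_{ij}\,\delta u_i\,\delta u_j\,\delta u_l=|z|^2\psi'(|z|)(\delta u\cdot z/|z|)^3$.

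Let $S_3(\ell)$ be the left-hand side in iv); it is continuous in $\ell$. We let $\psi$ tend to $1_{[0,\ell)}$. The symmetric part of $Q$ is even and $C^2$, and $\tr Q(0)=2\ep$. Hence
\[
-4\pi\ell^4S_3(\ell)=2\int_{|z|<\ell}\big((\ell^2-|z|^2)\Id+z\otimes z\big):Q(z)\,\dd z=\frac{16\pi}5\,\ep\ell^5+O(\ell^7).
\]
This is iv), and the proof of Theorem \ref{main} is complete.

\end{document}
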